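# Separating the projective Choice and Comprehension principles by a forcing with finite conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanovei and Lyubetsky proved that the strength of a countable choice principle for reals depends on its form (AC or DC), on its projective level, and on the use of parameters. They also proved a companion theorem on Comprehension. We give a short proof of both theorems, at every level and with cardinals preserved. A Hechler-type ccc forcing attaches reals to the nodes of a tree and makes the edge relation $\Pi^1_2$. The required projective level is then determined by the shape of the tree and verified by a back-and-forth argument.

## I. Introduction and preliminaries

### 1. The main results

Reals are elements of $\mathcal N=\omega^\omega$, and a real $z$ codes a sequence of reals $(z)_k$, $k<\omega$. For a pointclass $K$, consider two principles.

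- $\mathbf{AC}(K)$: for every $Q\subseteq\omega\times\mathcal N$ in $K$ with domain $\omega$, some $z$ satisfies $\forall k\,Q(k,(z)_k)$.
- $\mathbf{DC}(K)$: for every $Q\subseteq\mathcal N^2$ in $K$ with domain $\mathcal N$ and every real $a$, some $z$ satisfies $(z)_0=a$ and $\forall k\,Q((z)_k,(z)_{k+1})$.

Plain $\mathbf{AC}$ refers to arbitrary $Q\subseteq\omega\times\mathcal N$, and OD is the class of ordinal-definable sets. Real parameters are allowed in the boldface classes $\mathbf\Pi^1_n,\mathbf\Sigma^1_n$ and forbidden in the lightface classes $\varPi^1_n,\varSigma^1_n$. We reprove the two main results of [13].

**Theorem 1 (first main theorem).** *For each $n\ge1$, $\mathbf L$ has cardinal-preserving symmetric generic extensions $V_1,\dots,V_4$, all models of ZF, such that:*

1. $V_1\models\mathbf{DC}(\mathbf\Pi^1_n)\wedge\neg\mathbf{AC}(\varPi^1_{n+1})$;
2. $V_2\models\mathbf{AC}(\mathrm{OD})\wedge\mathbf{DC}(\varPi^1_{n+1})\wedge\neg\mathbf{AC}(\mathbf\Pi^1_{n+1})$;
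3. $V_3\models\mathbf{AC}\wedge\mathbf{DC}(\mathbf\Pi^1_n)\wedge\neg\mathbf{DC}(\varPi^1_{n+1})$;
4. $V_4\models\mathbf{AC}\wedge\mathbf{DC}(\varPi^1_{n+1})\wedge\neg\mathbf{DC}(\mathbf\Pi^1_{n+1})$.

*In particular, each conjunction is consistent relative to ZF.*

Let $\mathbf{PA}^0_2$ be second order arithmetic with the Peano axioms, Extensionality and full Induction, but no Comprehension. In its language, $\mathbf{CA}(K)$ and $\mathbf{AC}(K)$ denote the Comprehension and Choice schemata for formulas in $K$.

**Theorem 2 (second main theorem).** *For each $n\ge1$, some cardinal-preserving generic extension of $\mathbf L$ contains a set $M$ such that $\mathcal P(\omega)\cap\mathbf L\subseteq M\subseteq\mathcal P(\omega)$ and*
$$\langle\omega,M\rangle\models\mathbf{PA}^0_2+\mathbf{AC}(\varSigma^1_\infty)+\mathbf{CA}(\mathbf\Sigma^1_{n+1})+\neg\mathbf{CA}(\mathbf\Sigma^1_{n+2}).$$

### 2. Comments on earlier work

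By collapsing cardinals, Levy [14] obtained a failure of $\mathbf{AC}(\varPi^1_2)$, and Guzicki [3] separated parameter-free choice from choice with parameters. Jensen [10] separated countable from dependent choice.

The case $n=1$ of item 3 was proved by Friedman, Gitman and Kanovei [1], using a tree iteration of Jensen's forcing [11]. Wansner and Wontner [15] proved a strengthening of item 1, using products of Jensen-type forcings. Both papers trace these items to Kanovei's work of 1979. For results related to Theorem 2 at the lowest levels, see Gitman [2].

The only proof of the full theorems known to us is that of [13]. It builds a Jensen-type subforcing of a generalized Sacks iteration by an $\omega_1$-recursion with $\Diamond$. Following Harrington [4], the recursion is made generic enough to conceal the counterexamples below the prescribed level.

### 3. Brief review of the ideas involved

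We keep the following parts of the plan of [13]:

- supports of bounded height, and well-founded supports (the latter go back to [10, 1]);
- unrestricted auxiliary nodes that supply $\Sigma^1_{n+1}$ witnesses (the "odd" tuples of [13]);
- spare components that imitate any given support, used for lightface DC.

The construction and analysis of the forcing, which occupy most of [13], are replaced by two arguments.

**Coding at the second level.** Each generic real eventually dominates, along itself and its parent, every function from a fixed $\varSigma^1_2$ family of mutually Cohen generic functions. One density argument shows that no other pair of reals does so. The forcing is a relative of Hechler's [6]. Coding against a constructible family comes from Jensen and Solovay [12] and Harrington [5]. The conclusion is an analogue of the uniqueness of Jensen generics in [1].

**Raising the level inside the tree.** We attach trees of finite height to the nodes so that a distinguished set of nodes becomes $\varPi^1_{n+1}$. The attached trees are variants of the back-and-forth trees of computable structure theory; see [7]. Hoffelner [8] also builds higher predicates from a fixed low-level coding predicate by alternating quantifiers, within a different construction.

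No perfect sets, fusion, $\Diamond$ or auxiliary forcing relations are needed, and no result of [13] is used.

### 4. The structure of the paper, and prerequisites

Chapter II defines the tree and the forcing. Chapter III proves their two key properties, Definability and Absoluteness. Chapters IV and V derive Theorems 1 and 2.

Besides the basic theory of forcing and of $\mathbf L$, we use three facts from [9].

- **(F1)** $\Sigma^1_2$ formulas are absolute between inner models of ZFC containing their parameters (Shoenfield; Theorem 25.20).
- **(F2)** A set of reals that is $\Sigma_1$-definable over HC without parameters is $\varSigma^1_2$ (Lemma 25.25).
- **(F3)** Given a forcing, a group of its automorphisms and a normal filter of subgroups, the values of the hereditarily symmetric names form a transitive model of ZF between the ground model and the generic extension (Lemma 15.51).

**From now on $n\ge1$ is fixed.** All initial segments, embeddings, ideals and names, and all sequences of them, are taken in $\mathbf L$.

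## II. The tree and the forcing

In this chapter we argue in $\mathbf L$, except when a generic filter is mentioned.

### 5. The tree

Every node will have a *type*, and every type has a *sign* and a *level*. The types are:

- $+_m$ for $1\le m<n$, positive, of level $m$;
- $-_m$ for $2\le m\le n$, negative, of level $m$;
- $\mathsf a_\gamma$ for $\gamma\in\omega_1\cup\{\infty\}$, positive, of level $n$.

The type $\mathsf a_\gamma$ is called *active, of rank $\gamma$*. We regard $\infty$ as larger than all ordinals. The types *permitted after* a type $t$ of level $m$ are:

- **(a)** $-_{m-1}$, if $m\ge3$;
- **(b)** $+_{m-1}$, if $t$ is negative;
- **(c)** $-_n$, if $m=n\ge2$;
- **(d)** every $\mathsf a_\beta$ with $\beta<\gamma$, if $t=\mathsf a_\gamma$ and $\gamma<\omega_1$; and $\mathsf a_\infty$, if $t=\mathsf a_\infty$.

Let $I$ be the set of all nonempty tuples $i=\langle(t_0,\xi_0),\dots,(t_k,\xi_k)\rangle$ such that all $\xi_j<\omega_1$, the type $t_0$ has level $n$, and each $t_{j+1}$ is permitted after $t_j$. The type of the *node* $i$ is $t_k$. Its *parent* $i^-$ is obtained by deleting the last term. Nodes of length 1 are *roots*; their parent is the empty tuple $\Lambda\notin I$.

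Ancestors of active nodes are active. The non-active types permitted after $t$ depend only on the sign and level of $t$. Moreover:

$(*)$ Nodes of level 1 are positive. A node of level $m+1$ is positive iff it has no positive child of level $m$.

Let $\Xi$ be the set of countable initial segments of $I$, including $\varnothing$. An *embedding* of an initial segment $T$ is a level-preserving injection $h:T\to I$ such that $h(i^-)=h(i)^-$, where $h(\Lambda)=\Lambda$. Its range is an initial segment, and its inverse is an embedding.

**Remark 5.1.** Let $T\subseteq U$ be in $\Xi$ and let $X\subseteq I$ be countable.

(i) An embedding $h$ of $T$ can be extended to $U$ node by node, parents first. Each permitted type occurs on $\omega_1$ children. So we may give a new value $h(i)$ any type of the right level that is permitted after the type of $h(i^-)$, or any type of level $n$ if $i$ is a root. We may also keep all new values outside $X$.

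(ii) An *automorphism* is a type-preserving embedding of $I$ onto itself. There is an automorphism $\pi$, equal to the identity on $T$, with $\pi[U\setminus T]\cap X=\varnothing$. To obtain it, for each $i\in T\cup\{\Lambda\}$ permute the children of $i$ outside $T$, preserving types, so that those in $U$ go to nodes with no extension in $X$. For these children $j$ put $\pi(j^\frown w)=\pi(j)^\frown w$. If $T=\varnothing$, then $\pi$ changes only first terms.

**Definition 5.2.** Let $1\le m\le n$. An embedding of some $T\in\Xi$ is an *$m$-embedding* if it preserves the signs of nodes of level $<m$ and sends positive nodes of level $m$ to positive nodes.

In particular, an embedding that preserves all signs is an $n$-embedding.

**Lemma 5.3 (back and forth).** *Let $2\le m\le n$, let $h$ be an $m$-embedding with range $T'\subseteq U\in\Xi$, and let $X\subseteq I$ be countable. Then $h^{-1}$ extends to an $(m-1)$-embedding $f$ of $U$ such that $f[U\setminus T']$ avoids $X$ and contains no active nodes.*

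*Proof.* The map $h^{-1}$ preserves signs at levels $<m$ and sends negative nodes of level $m$ to negative nodes. We maintain these two properties while extending it as in Remark 5.1(i).

Send a new node of level $\ge m$ to a negative node of the same level. For non-roots this is permitted by (a) or (c).

Send a new node $i$ of level $<m$ to a node of the same type. If $i$ is negative, this is permitted by (a). If $i$ is positive, then $i^-$ is negative and of level $\le m$. Hence $f(i^-)$ is negative, and (b) applies. ∎

### 6. A definable family of Cohen functions

Let $D$ be the set of pairs of finite sequences of integers of equal length. Let $\mathbb C$ be the Cohen forcing of finite partial maps $D\to\omega$.

Let $\Theta$ be the set of $\mu<\omega_1$ such that $\mathbf L_\mu$ satisfies $\mathrm{ZFC}^-$ and "every set is countable". It contains every $\delta<\omega_1$ with $\mathbf L_\delta\prec\mathbf L_{\omega_1}$, so it is unbounded. For $\mu\in\Theta$, let $g_\mu:D\to\omega$ be the $<_{\mathbf L}$-least function that is $\mathbb C$-generic over $\mathbf L_\mu$. Put $\Gamma=\{g_\mu:\mu\in\Theta\}$.

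**Lemma 6.1.**

(i) *For $\mu,\nu\in\Theta$, we have $g_\mu\in\mathbf L_\nu$ iff $\mu<\nu$.*

(ii) *If $\mu_1<\dots<\mu_N$ are in $\Theta$, then $\langle g_{\mu_1},\dots,g_{\mu_N}\rangle$ is $\mathbb C^N$-generic over $\mathbf L_{\mu_1}$.*

(iii) *$\Gamma$ is $\varSigma^1_2$ in every $\omega_1$-preserving generic extension of $\mathbf L$.*

*Proof.* If $\mu<\nu$, then $\mathbf L_\mu$ is countable in $\mathbf L_\nu$. So $\mathbf L_\nu$ contains a function generic over $\mathbf L_\mu$, and hence the least one. If $\mu\ge\nu$, genericity gives $g_\mu\notin\mathbf L_\nu$. This proves (i), and (ii) follows by the product lemma.

Finally, $g\in\Gamma$ iff for some $\nu\in\Theta$ the model $\mathbf L_\nu$ satisfies "$g=g_\mu$ for some $\mu$". This is $\Sigma_1$ over HC, so (F2) gives (iii). ∎

### 7. The forcing

**Definition 7.1.** A condition $p\in\mathbb P$ consists of:

- a finite initial segment $d_p\subseteq I$ and a *height* $1\le\ell_p<\omega$;
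- for each $i\in d_p$, a *stem* $s^p_i\in\omega^{\ell_p}$ such that $s^p_i(0)$ is the level of $i$;
- a finite set $F_p\subseteq\Gamma$.

By convention, $s^p_\Lambda$ is the zero sequence of length $\ell_p$. Put $q\le p$ if $d_q\supseteq d_p$, $\ell_q\ge\ell_p$, $F_q\supseteq F_p$, $s^q_i\supseteq s^p_i$ for $i\in d_p$, and
$$s^q_i(k)\ \ge\ g\bigl(s^q_{i^-}{\restriction}k,\ s^q_i{\restriction}k\bigr)\qquad\text{for all } i\in d_p,\ g\in F_p,\ \ell_p\le k<\ell_q.\tag{1}$$

Requirement (1) only bounds each new entry from below in terms of earlier entries. So stems can always be prolonged, with new entries as large as we wish. Nodes and members of $\Gamma$ can be added freely.

Two conditions of equal height whose stems agree on their common nodes are compatible: take unions. By the $\Delta$-system lemma, **$\mathbb P$ is ccc**.

For an initial segment $T$, let $\mathbb P_T=\{p:d_p\subseteq T\}$. Let $p{\restriction}T$ be $p$ with the nodes outside $T$ deleted, and with $\ell_p$ and $F_p$ unchanged. Restriction preserves the order, and $p\le p{\restriction}T$.

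**Lemma 7.2 (amalgamation).** *If $q\le p{\restriction}d_q$, then $p$ and $q$ are compatible.*

*Proof.* Add the nodes of $d_p\setminus d_q$ to $q$, prolonging their $p$-stems to height $\ell_q$ subject to (1). The result extends $q$. It also extends $p$, since (1) already holds for the nodes of the initial segment $d_p\cap d_q$. ∎

In particular, any $q\in\mathbb P_T$ below $p{\restriction}T$ is compatible with $p$. Thus $\mathbb P_T$ is a complete suborder of $\mathbb P$.

**Fix a $\mathbb P$-generic filter $G$ over $\mathbf L$.** Put $G_T=G\cap\mathbb P_T$ and $x_i=\bigcup\{s^p_i:p\in G,\ i\in d_p\}$. Let $x_\Lambda$ be the zero real.

A *$T$-name* is a nice $\mathbb P_T$-name for a real. If $K$ is any initial segment, then by ccc every real in $\mathbf L[G_K]$ has a $T$-name for some $T\in\Xi$ with $T\subseteq K$.

An embedding $h$ of $T$ induces an isomorphism $p\mapsto hp$ of $\mathbb P_T$ onto $\mathbb P_{h[T]}$, by relabelling nodes. It therefore carries $T$-names $\tau$ to $h[T]$-names $h\tau$. Signs and ranks play no part in this.

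**Lemma 7.3.** *For $T\in\Xi$ and $i\in I$, we have $x_i\in\mathbf L[G_T]$ iff $i\in T$. The reals $x_i$, $i\in I\cup\{\Lambda\}$, are pairwise distinct.*

*Proof.* Suppose that $i\in d_p\setminus T$ and $p\Vdash\dot x_i=\tau$ for a $T$-name $\tau$. Take $q\le p{\restriction}T$ in $\mathbb P_T$, of height $>\ell_p$, deciding $\tau(\ell_p)$. In the proof of Lemma 7.2 we can make entry $\ell_p$ of the stem at $i$ larger than the decided value, a contradiction. The converse is clear.

It follows that no $x_i$ with $i\in I$ is constructible. Of any two distinct nodes, one lies outside the initial segment generated by the other, so their reals differ. ∎

**Lemma 7.4 (copying).** *Let $T\subseteq U$ be in $\Xi$ and let $p\in\mathbb P_U$. Let $h_\nu$, $\nu<\omega$, be embeddings of $U$, equal to the identity on $T$, such that the sets $h_\nu[U\setminus T]$ are pairwise disjoint. Then $\{h_\nu p:\nu<\omega\}$ is predense below $p{\restriction}T$. In particular, if $p\in G$ then $h_\nu p\in G$ for some $\nu$.*

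*Proof.* Given $q\le p{\restriction}T$, choose $\nu$ such that $h_\nu[U\setminus T]$ misses the finite set $d_q$. Then $(h_\nu p){\restriction}d_q=p{\restriction}T$, and Lemma 7.2 applies. ∎

## III. Definability and Absoluteness

Projective formulas are evaluated in $\mathbf L[G]$ unless another model is named.

### 8. The Definability property

Define
$$E(u,v)\iff\forall g\in\Gamma\ \exists k_0\ \forall k\ge k_0\ \ v(k)\ge g(u{\restriction}k,\,v{\restriction}k).$$
By Lemma 6.1(iii), this relation is $\varPi^1_2$.

**Theorem 8.1 (Definability).** *In $\mathbf L[G]$, $E=\{\langle x_{i^-},x_i\rangle:i\in I\}$.*

*Proof.* The inclusion $\supseteq$ follows from (1) by genericity. Suppose that $\subseteq$ fails. Then there are $T\in\Xi$, $T$-names $\dot u,\dot v$, and $p_0\in\mathbb P_T$ which forces in $\mathbb P_T$ that $E(\dot u,\dot v)$ holds and that $\langle\dot u,\dot v\rangle\ne\langle\dot x_{i^-},\dot x_i\rangle$ for all $i\in T$. We argue in $\mathbf L$, with the forcing $\mathbb P_T$.

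Take a countable $\mathfrak M\prec\mathbf L_{\omega_3}$ containing $T,\mathbb P_T,\dot u,\dot v,p_0$. Then $T\subseteq\mathfrak M$, and $\mathfrak M\cap\mathbf L_{\omega_1}=\mathbf L_\delta$ for some $\delta\in\Theta$. Choose $p\le p_0$ and $k_0$ such that $g_\delta\in F_p$ and
$$p\Vdash\forall k\ge k_0\ \ \dot v(k)\ge g_\delta(\dot u{\restriction}k,\,\dot v{\restriction}k).\tag{2}$$

List $F_p\setminus\mathfrak M$ without repetition as $g^1,\dots,g^N$, where $g^1=g_\delta$. By Lemma 6.1, this tuple is $\mathbb C^N$-generic over $\mathbf L_\delta$. Let $\bar p$ be $p$ with $F_p$ replaced by $F_p\cap\mathfrak M$. Then $\bar p\in\mathfrak M$ and $\bar p\le p_0$.

For a condition $q$, write $w^q_{ij}=\langle s^q_{i^-}{\restriction}j,\ s^q_i{\restriction}j\rangle$. Let $\Delta$ be the set of all $\langle c^1,\dots,c^N\rangle\in\mathbb C^N$ for which there exist $q\le\bar p$, $k\ge k_0$, $w\in D$ and $b<\omega$ such that:

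- **(A)** $q$ forces $\langle\dot u{\restriction}k,\dot v{\restriction}k\rangle=w$ and $\dot v(k)=b$, and $c^1(w)$ is defined and $>b$;
- **(B)** $c^t(w^q_{ij})$ is defined and $\le s^q_i(j)$ whenever $1\le t\le N$, $i\in d_p$ and $\ell_p\le j<\ell_q$.

All parameters of this definition lie in $\mathfrak M$. Hence $\Delta\in\mathfrak M\cap\mathbf L_{\omega_1}=\mathbf L_\delta$.

*We claim that $\Delta$ is dense.* Let $\langle c^1,\dots,c^N\rangle$ be given. Fix $\ell\ge\ell_p,k_0$ greater than the lengths of all pairs in the domains of the $c^t$. Prolong the stems of $\bar p$ to get $q'\le\bar p$ of height $\ell$. In doing so, choose each new entry $s^{q'}_i(j)$ at least as large as all values $c^t(w^{q'}_{ij})$ that are defined.

Since $q'\le p_0$ and $d_p$ is finite, there are $q\le q'$ and $k$, with $\ell\le k<\ell_q$, such that $q$ decides $\langle\dot u{\restriction}k,\dot v{\restriction}k\rangle=w$ and $\dot v(k)=b$, and
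$$w\ne w^q_{ik}\quad\text{for all }i\in d_p.$$
The pair $w$ has length $k\ge\ell$. So it lies outside $\operatorname{dom}c^1$ and differs from every pair $w^q_{ij}$ occurring in (B).

Put $c^1(w)=b+1$, and give each $c^t$ the value $0$ at every pair occurring in (B) where it is still undefined. Now (A) holds. So does (B), because the old values were respected in the choice of $q'$. The claim is proved.

By genericity, $\langle g^1,\dots,g^N\rangle$ extends a member of $\Delta$, with witnesses $q,k,w,b$. Let $q^*$ be $q$ with $F_q$ replaced by $F_q\cup F_p$. Then $q^*\le q$. Also $q^*\le p$: requirement (1) holds for $F_p\cap\mathfrak M$ because $q\le\bar p$, and for $g^1,\dots,g^N$ by (B). By (A), $q^*$ forces $\dot v(k)<g_\delta(\dot u{\restriction}k,\dot v{\restriction}k)$. This contradicts (2). ∎

**Corollary 8.2.** *There is a $\varPi^1_{n+1}$ formula $\mathrm{Path}(a,k,z)$ with the following property. For $i_0\in I\cup\{\Lambda\}$, $\mathrm{Path}(x_{i_0},k,z)$ holds iff there are active nodes $i_1,\dots,i_k$ such that $i_{j+1}^-=i_j$ for $j<k$ and $(z)_j=x_{i_j}$ for $j\le k$.*

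*Proof.* Let $\mathrm{Pos}_1(x)$ be $x=x$, and let
$$\mathrm{Pos}_{m+1}(x)\iff\neg\exists y\,\bigl(E(x,y)\wedge y(0)=m\wedge\mathrm{Pos}_m(y)\bigr).$$
By induction, $\mathrm{Pos}_m$ is $\varPi^1_{m+1}$. By $(*)$, Theorem 8.1 and Lemma 7.3, a node $i$ of level $m$ is positive iff $\mathrm{Pos}_m(x_i)$. The active nodes are the positive nodes of level $n$. So we take for Path a prenex form of
$$(z)_0=a\ \wedge\ \forall j<k\,\bigl(E((z)_j,(z)_{j+1})\wedge(z)_{j+1}(0)=n\wedge\mathrm{Pos}_n((z)_{j+1})\bigr).\qquad∎$$

### 9. The Absoluteness property

**Lemma 9.1 (transfer).** *Let $1\le m\le n$ and let $h$ be an $m$-embedding of $T\in\Xi$. Let $p\in\mathbb P_T$, let $\tau$ be a tuple of $T$-names, and let $\varphi$ be a $\varPi^1_{m+1}$ formula. If $p\Vdash_{\mathbb P}\varphi(\tau)$, then $hp\Vdash_{\mathbb P}\varphi(h\tau)$.*

*Proof.* We use induction on $m$. For $m=1$, (F1) lets us replace $\mathbb P$ in the two forcing statements by $\mathbb P_T$ and $\mathbb P_{h[T]}$ respectively. These forcings are isomorphic via $h$.

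Let $m\ge2$, and write $\varphi(x)$ as $\neg\exists y\,\psi(x,y)$ with $\psi$ in $\varPi^1_m$. Suppose that the conclusion fails. Then there are $U\supseteq h[T]$ in $\Xi$, a $U$-name $\sigma$, and $q\le hp$ in $\mathbb P_U$ such that $q\Vdash\psi(h\tau,\sigma)$.

By Lemma 5.3, extend $h^{-1}$ to an $(m-1)$-embedding $f$ of $U$. Then $fq\le p$, and $fq\Vdash\psi(\tau,f\sigma)$ by the inductive hypothesis. This contradicts $p\Vdash\varphi(\tau)$. ∎

For $T\in\Xi$, let $T^+$ be the largest initial segment with the same active nodes as $T$:
$$T^+=\{i\in I:\text{every active }j\subseteq i\text{ belongs to }T\}.$$
Call a nonempty set $J\subseteq\Xi$ a *good ideal* if it is closed under finite unions and, whenever $T\in J$, it contains all $U\in\Xi$ with $U\subseteq T^+$. Put
$$R_J=\bigcup_{T\in J}\bigl(\mathcal N\cap\mathbf L[G_T]\bigr).$$
For example, $\{U\in\Xi:U\subseteq T^+\}$ is a good ideal, and its reals are those of $\mathbf L[G_{T^+}]$.

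**Theorem 9.2 (Absoluteness).** *If $J$ is a good ideal, then $\Sigma^1_{n+1}$ formulas with parameters in $R_J$ are absolute between $R_J$ and $\mathbf L[G]$.*

*Proof.* Let $\psi$ be $\varPi^1_n$, let $x\in\mathbf L[G_T]$ with $T\in J$, and suppose that $\exists y\,\psi(x,y)$. By the Tarski–Vaught induction, it is enough to find such a $y$ in $R_J$. For $n=1$, use (F1).

Let $n\ge2$ and let $\tau$ be a $T$-name for $x$. Choose $U\supseteq T$ in $\Xi$, a $U$-name $\sigma$, and $p\in G_U$ forcing $\psi(\tau,\sigma)$.

Apply Lemma 5.3 repeatedly to the identity map of $T$. We obtain $(n-1)$-embeddings $h_\nu$ of $U$, equal to the identity on $T$, such that the sets $h_\nu[U\setminus T]$ are pairwise disjoint and contain no active nodes. Thus $h_\nu[U]\subseteq T^+$, and so $h_\nu[U]\in J$.

By Lemma 7.4, some $h_\nu p$ belongs to $G$. By Lemma 9.1, it forces $\psi(\tau,h_\nu\sigma)$. The value of $h_\nu\sigma$ is the required $y$. ∎

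## IV. Choiceless subextensions: the first main theorem

We define the models, and then treat in turn the negative statements, countable choice, and dependent choice.

### 10. Key ideals and the models

For $T\in\Xi$, put:

- $T\in J_1$ iff the active nodes of $T$ have bounded length;
- $T\in J_2$ iff, for each root, the active nodes of $T$ extending that root have bounded length;
- $T\in J_3$ iff $T$ has no infinite chain of active nodes and all its active nodes have rank $\infty$;
- $T\in J_4$ iff $T$ has no infinite chain of active nodes;
- $T\in J_5$ iff $T\in J_2$ and each active node of $T$ has the form $\langle(\mathsf a_\infty,\xi),(\mathsf a_\infty,0),\dots,(\mathsf a_\infty,0)\rangle$, possibly of length 1.

All five are good ideals; the last is intended for Theorem 2. Write $R_e=R_{J_e}$ and $I_e=\bigcup J_e$. Every finite initial segment of $I_e$ belongs to $J_e$, and $I_1=I_2=I_4=I$. By Lemma 7.3, for $i\in I$ we have $x_i\in R_e$ iff $i\in I_e$.

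Let $e\le4$. All automorphisms of $I$ preserve $J_e$, and hence act on $\mathbb P_{I_e}$. The pointwise stabilizers $\mathrm{fix}(T)$, $T\in J_e$, generate a normal filter. Let $V_e\subseteq\mathbf L[G_{I_e}]$ be the symmetric extension given by (F3). It satisfies ZF, and it has the cardinals of $\mathbf L$ by ccc.

**Lemma 10.1.** *For $e\le4$, the set of reals of $V_e$ is $R_e$.*

*Proof.* A $T$-name with $T\in J_e$ is hereditarily symmetric.

Conversely, let a real $y\in V_e$ have a name $\dot y$ fixed by $\mathrm{fix}(T)$, where $T\in J_e$. Suppose that $p\in\mathbb P_{I_e}$ forces $\dot y(k)=l$. Remark 5.1(ii) gives $\pi_\nu\in\mathrm{fix}(T)$ with the sets $\pi_\nu[d_p\setminus T]$ pairwise disjoint. Every $\pi_\nu p$ forces $\dot y(k)=l$, and hence so does $p{\restriction}T$, by Lemma 7.4. Therefore $y\in\mathbf L[G_T]$. ∎

By Theorem 9.2, $\Sigma^1_{n+1}$ and $\Pi^1_{n+1}$ formulas are thus absolute between $V_e$ and $\mathbf L[G]$. We use this without further mention.

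### 11. Violation of Choice

Fix a root $r$ of type $\mathsf a_\infty$.

**Lemma 11.1.** *The principles $\mathbf{AC}(\varPi^1_{n+1})$, $\mathbf{AC}(\mathbf\Pi^1_{n+1})$, $\mathbf{DC}(\varPi^1_{n+1})$, $\mathbf{DC}(\mathbf\Pi^1_{n+1})$ fail in $V_1,V_2,V_3,V_4$ respectively.*

*Proof.* Let $a=x_\Lambda$ for $e=1,3$, and $a=x_r$ for $e=2,4$. The only parameter below is $a$, so the counterexamples for $e=1,3$ are lightface.

*Case $e=1,2$.* For each $k$, some $z\in R_e$ satisfies $\mathrm{Path}(a,k,z)$. A choice sequence in $V_e$ would lie in $\mathbf L[G_T]$ for some $T\in J_e$. By Corollary 8.2 and Lemma 7.3, $T$ would contain active nodes of unbounded length, all extending $r$ if $e=2$. This contradicts $T\in J_e$.

*Case $e=3,4$.* Write $\mathrm{Path}(a,k,z)$ as $\neg\exists w\,B(a,k,z,w)$, with $B$ in $\varPi^1_n$. Identify $\omega\times\mathcal N$ with $\mathcal N$, and let $Q$ relate $\langle k,z\rangle$ to $\langle k',z'\rangle$ iff
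$$B(a,k,z,z')\ \vee\ \Bigl(k'=k+1\ \wedge\ \forall j\le k\ (z')_j=(z)_j\ \wedge\ \mathrm{Path}(a,k',z')\Bigr).$$
This relation is $\Pi^1_{n+1}$ in $a$.

We check that $Q$ is total in $V_e$. If $\mathrm{Path}(a,k,z)$ fails, the first disjunct has a witness in $R_e$. If it holds, then $(z)_k=x_i$, where $i=\Lambda$ or $i$ is active. In the latter case $i$ has rank $\infty$, because $i\in I_3$ when $e=3$ and $i\supseteq r$ when $e=4$. So $i$ has a child of type $\mathsf a_\infty$ in $I_e$, and the second disjunct can be satisfied.

Along a $Q$-chain starting from $\langle0,z\rangle$ with $(z)_0=a$, the first disjunct never holds. If such a chain belonged to $\mathbf L[G_T]$ with $T\in J_e$, then by Lemma 7.3 $T$ would contain an infinite chain of active nodes. This is impossible, since well-foundedness is absolute between $\mathbf L$ and $\mathbf L[G]$. ∎

### 12. Countable choice

**Lemma 12.1.** *Assume that either $e\in\{3,4\}$ and $T\in J_e$, or $e\in\{2,5\}$ and $T=\varnothing$. Let $Q\subseteq\omega\times R_e$ have domain $\omega$. Suppose that $Q$ has a $\mathbb P_{I_e}$-name $\dot Q$ fixed by all automorphisms in $\mathrm{fix}(T)$ that preserve $J_e$. Then some $z\in R_e$ satisfies $\forall k\,Q(k,(z)_k)$.*

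*Proof.* We force with $\mathbb P_{I_e}$. For each $k$, consider the open set of conditions that force $\dot Q(k,\sigma)$ for some $U$-name $\sigma$ with $U\in J_e$. In $\mathbf L$, choose a maximal antichain of this set. It is countable, and $G$ meets it.

This gives a list $\langle k_j,p_j,U_j,\sigma_j\rangle_{j<\omega}$ in $\mathbf L$ such that:

- $T\cup d_{p_j}\subseteq U_j\in J_e$, $\sigma_j$ is a $U_j$-name, and $p_j\Vdash\dot Q(k_j,\sigma_j)$;
- for each $k$ there is $j$ with $k_j=k$ and $p_j\in G$.

By Remark 5.1(ii), choose $\pi_{j\nu}\in\mathrm{fix}(T)$, for $j,\nu<\omega$, so that all the sets $\pi_{j\nu}[U_j\setminus T]$ are pairwise disjoint. These automorphisms preserve $J_e$; for $e=5$ this holds because they change only first terms. Let $W=\bigcup_{j,\nu}\pi_{j\nu}[U_j]$.

Then $W\in J_e$. For $e=2,5$, the pieces $\pi_{j\nu}[U_j]$ have no roots in common. For $e=3,4$, they are initial segments whose pairwise intersections equal $T$, so every chain in $W$ lies within one piece.

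By Lemma 7.4, for each $k$ there is a pair $\langle j,\nu\rangle$ with $k_j=k$ and $\pi_{j\nu}p_j\in G_W$. Take the first such pair, and let $(z)_k$ be the value of $\pi_{j\nu}\sigma_j$. Then $z\in\mathbf L[G_W]$. Since $\pi_{j\nu}$ fixes $\dot Q$, we have $Q(k,(z)_k)$. ∎

**Corollary 12.2.** *$\mathbf{AC}$ holds in $V_3$ and $V_4$, and $\mathbf{AC}(\mathrm{OD})$ holds in $V_2$.*

*Proof.* Every set in $V_e$ has a name fixed by $\mathrm{fix}(T)$ for some $T\in J_e$. This settles $e=3,4$.

Suppose that $Q$ is defined in $V_2$ by a formula $\varphi$ with ordinal parameters. Form a name for $Q$ by attaching to each pair $\langle k,\sigma\rangle$, where $\sigma$ is a $U$-name and $U\in J_2$, all conditions forcing "$V_2\models\varphi(k,\sigma)$". The class of hereditarily symmetric names is invariant, so every automorphism fixes this name. Apply Lemma 12.1 with $T=\varnothing$. ∎

### 13. Dependent choice

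**Lemma 13.1.** *$\mathbf{DC}(\mathbf\Pi^1_n)$ holds in $V_1,\dots,V_4$.*

*Proof.* Let a $\Pi^1_n$ formula $\varphi(x,y)$ with parameters define a total relation in $V_e$, and let $a\in R_e$. Choose $T\in J_e$ such that $a$ and the parameters lie in $\mathbf L[G_T]$.

The reals of $\mathbf L[G_{T^+}]$ belong to $R_e$, and Theorem 9.2 applies to both sets of reals. Hence $\varphi$ is total in $\mathbf L[G_{T^+}]$. This model satisfies ZFC, so it contains a $\varphi$-chain starting from $a$. By absoluteness, it is also a $\varphi$-chain in $V_e$. ∎

**Lemma 13.2.** *$\mathbf{DC}(\varPi^1_{n+1})$ holds in $V_2$ and $V_4$.*

*Proof.* Let $\kappa=\omega$ if $e=2$, and $\kappa=\omega_1$ if $e=4$. Let $S$ consist of all nodes whose root is either non-active or of rank $<\kappa$. Ranks decrease along active chains in $S$. So $\{U\in\Xi:U\subseteq S\}$ is a good ideal contained in $J_e$. We first note the following.

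$(\dagger)$ *If $U\in J_e$ and $X\subseteq I$ is countable, then there is a sign-preserving embedding $h:U\to S\setminus X$ that does not increase the rank of any active node.*

Indeed, for active $i\in U$ put
$$\rho(i)=\sup\{\rho(j)+1: j\in U\text{ is an active child of }i\}.$$
Since $U\in J_e$, this is well defined and $\rho(i)<\kappa$. By induction, $\rho(i)$ is at most the rank of $i$. Using Remark 5.1(i), send each active $i$ to a node of type $\mathsf a_{\rho(i)}$, and each other node to a node of its own type. This proves $(\dagger)$.

Now let $\varphi(x,y)$ be a parameter-free $\varPi^1_{n+1}$ formula that is total on $R_e$. Let $\chi(a,z)$ be the $\varPi^1_{n+1}$ formula saying that $(z)_0=a$ and $\forall k\,\varphi((z)_k,(z)_{k+1})$.

*Step 1: for every real $a\in\mathbf L[G_S]$ there is $z\in\mathbf L[G_S]$ with $\chi(a,z)$.*

By Theorem 9.2 and ZFC in $\mathbf L[G_S]$, it is enough to show that $\varphi$ is total on the reals of $\mathbf L[G_S]$. Let $x$ be such a real. Since $\varphi$ is total on $R_e$, we can find $U\in J_e$, a $(U\cap S)$-name $\tau$ for $x$, a $U$-name $\sigma$, and $p\in G_U$ forcing $\varphi(\tau,\sigma)$.

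The set $U\setminus S$ is itself an initial segment in $J_e$. Apply $(\dagger)$ to it repeatedly, avoiding $U$ and all earlier images. Extend each resulting map by the identity on $U\cap S$. We get sign-preserving embeddings $h_\nu:U\to S$ to which Lemma 7.4 applies. So some $h_\nu p$ is in $G$, and by Lemma 9.1 it forces $\varphi(\tau,h_\nu\sigma)$. The value of $h_\nu\sigma$ lies in $\mathbf L[G_S]$, as required.

*Step 2: for every $a\in R_e$ there is $z\in R_e$ with $\chi(a,z)$.*

Otherwise there are $T\in J_e$, a $T$-name $\tau$, and $p\in\mathbb P_T$ forcing that $\varphi$ is total on $R_e$ and that no $z\in R_e$ satisfies $\chi(\tau,z)$. Take $h:T\to S\setminus T$ as in $(\dagger)$.

The conditions $p$ and $hp$ have equal height and no common nodes, so they are compatible. Step 1 applies to every generic filter containing both. Hence there are $U\supseteq h[T]$ in $J_e$, a $U$-name $\sigma$, and $q\le hp$ in $\mathbb P_U$ such that $q\Vdash\chi(h\tau,\sigma)$.

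The map $h^{-1}$ preserves signs and does not decrease ranks. Extend it to an embedding $f$ of $U$ with the same two properties, as follows.

- If a new node $i$ is active and $f(i^-)$ has type $\mathsf a_\infty$, give $f(i)$ the type $\mathsf a_\infty$.
- In all other cases, give $f(i)$ the type of $i$. For an active non-root $i$ this is permitted, because $\operatorname{rank}i<\operatorname{rank}i^-\le\operatorname{rank}f(i^-)<\omega_1$.

Membership in $J_2$ or $J_4$ depends only on the isomorphism type of the set of active nodes under $\subseteq$. So $f[U]\in J_e$, and $f\sigma$ names a member of $R_e$. But $fq\le p$, and $fq\Vdash\chi(\tau,f\sigma)$ by Lemma 9.1. This contradicts the choice of $p$. ∎

**Proof of Theorem 1.** The models are those of Section 10. The negative statements are given by Lemma 11.1, and the positive ones by Corollary 12.2 and Lemmas 13.1 and 13.2. ∎

## V. Proof of the second main theorem

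### 14. The model and the three schemata

Let $M=\bigcup_{T\in J_5}(\mathcal P(\omega)\cap\mathbf L[G_T])$. This set belongs to the ccc extension $\mathbf L[G]$ and includes $\mathcal P(\omega)\cap\mathbf L$. Being an $\omega$-model, $\langle\omega,M\rangle$ satisfies $\mathbf{PA}^0_2$.

Coding functions by their graphs and sets by characteristic functions translates formulas between $M$ and $R_5$ without changing the classes $\Sigma^1_k$, $k\ge1$. We therefore work with $R_5$.

**$\mathbf{CA}(\mathbf\Sigma^1_{n+2})$ fails.** Let $i_0$ be the root $r$ of Section 11, and let $i_{k+1}=i_k{}^\frown(\mathsf a_\infty,0)$. These are exactly the active nodes of $I_5$ that extend $r$. By Corollary 8.2 and Theorem 9.2, the $\Sigma^1_{n+2}$ formula
$$\exists z\,\bigl(\mathrm{Path}(x_r,k,z)\wedge(z)_k(j)=l\bigr)$$
defines over $R_5$ the set $Z=\{\langle k,j,l\rangle:x_{i_k}(j)=l\}$. If $Z\in\mathbf L[G_T]$, then all $i_k$ belong to $T$ by Lemma 7.3, so $T\notin J_5$. Hence $Z$ is not coded in $M$.

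**$\mathbf{CA}(\mathbf\Sigma^1_{n+1})$ holds.** Let a $\Sigma^1_{n+1}$ formula have its parameters in $\mathbf L[G_T]$, where $T\in J_5$. By Theorem 9.2, it defines the same set of integers over $R_5$ as in $\mathbf L[G_{T^+}]$. That set belongs to $\mathbf L[G_{T^+}]$, and hence to $M$.

**$\mathbf{AC}(\varSigma^1_\infty)$ holds.** The collection of all $U$-names with $U\in J_5$ gives a $\mathbb P_{I_5}$-name for $R_5$. This name is fixed by every automorphism preserving $J_5$. As in Corollary 12.2, a relation defined over $R_5$ without parameters therefore has a name fixed by all these automorphisms. Apply Lemma 12.1 with $e=5$.

This proves Theorem 2. ∎

## VI. Final remarks and questions

### 15. Finite supports

The conditions and the formula $E$ have the same form for every $n$; only the tree changes. The induction on projective complexity takes place in Lemma 9.1, and its combinatorial content is Lemma 5.3.

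In the closing section of [13], Kanovei and Lyubetsky ask whether their theorems can be obtained by finite-support generalized iterations of Jensen forcing, which are ccc. The proof above shows that finite supports and ccc suffice. Since $\mathbb P$ is not built from Jensen forcing, it leaves the literal question unanswered.
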